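\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{rem}[thrm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Lcat}{\mathcal{L}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cat}{\mathrm{cat}}

\title{The Cone Length and Category of Maps:\\ A Short Proof of the Homotopy Pushout Mapping Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\A$ be a collection of spaces closed under wedges and suspension. The Homotopy Pushout Mapping Theorem of Arkowitz, Stanley and Strom bounds the $\A$-cone length and the $\A$-category of an induced map of homotopy pushouts. We prove both bounds by one short argument. We regard a homotopy pushout as a homotopy coequalizer, and we use the fact that each invariant is the largest function satisfying its axioms. The argument also gives the known variants for more general collections, and it applies to finite graphs of spaces.
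\end{abstract}

\noindent{\bf AMS Classification numbers}\quad Primary: 55M30\quad Secondary: 55P99

\noindent{\bf Keywords:}\quad Lusternik--Schnirelmann category, cone length, homotopy pushouts, homotopy coequalizers

\section{Introduction}

In this paper we give a short proof of a theorem of Arkowitz, Stanley and Strom about two numerical invariants of a map $u$, its $\A$-cone length $L_\A(u)$ and its $\A$-category $\Lcat_\A(u)$. These were introduced in \cite{ASS1}. Roughly speaking, the first counts the cones on members of a collection $\A$ which are needed to build the target of $u$ from its source, and the second does the same up to retracts. If every space belongs to $\A$, they reduce to the cone length of a map \cite{Ma} and the relative category of Fadell and Husseini \cite{FH,Co}.

The behavior of such invariants under homotopy pushouts has been studied for a long time. Hardie \cite{Ha} estimated the category of a double mapping cylinder, and Marcum \cite{Ma} showed that cobase change does not increase cone length. Both results are consequences of the Homotopy Pushout Mapping Theorem \cite[Thm.~3.2]{ASS2}. It says that if $\A$ is closed under wedges and suspension, and $d$ is the map of homotopy pushouts induced by $a$ in the middle and by $b$ and $c$ at the ends, then
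\[
\lambda(d)\le \lambda(a)+\max(\lambda(b),\lambda(c))
\qquad\text{for } \lambda=L_\A \text{ and } \lambda=\Lcat_\A .
\]
The product and fibration theorems of \cite{ASS2} depend on this result.

The proof in \cite{ASS2}, which is the only one known to us, has two parts. For $L_\A$, cone decompositions of $a$, $b$ and $c$ are made strictly commutative and assembled into two ladders of pushout diagrams, and the Four Cofibrations Theorem is applied at each rung. For $\Lcat_\A$, a further result of \cite{ASS1} and two fibration replacements are used to exhibit $a$, $b$ and $c$ as strict retracts of maps of suitable cone length. These retractions are then fitted together so that the first part can be applied.

We need none of these steps. Writing a homotopy pushout as a homotopy coequalizer merges $b$ and $c$ into one map $b\vee c$, so it is enough to see what happens when a single map $u$ is inserted into a coequalizer. We do not decompose $u$. Instead we take the supremum of $\lambda$ over all the maps induced by $u$, and check that this function of $u$ satisfies the axioms for $\lambda$. Since $\lambda$ is the largest such function, the inequality follows. The check is the same for both invariants, and it is formal except for one axiom, which holds because a square is a disk.

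The paper is organized as follows. In \S2 we recall the definitions and state the two results that we quote, namely the gluing lemma and the description of the invariants by decompositions. Both are also used in \cite{ASS2}, and we need the second only for the wedge $b\vee c$. In \S3 we prove the theorem, together with its variants under weaker hypotheses. In \S4 we apply the argument to graphs of spaces.

We end this section by recording what is borrowed. The plan of changing the ends first and the middle afterwards comes from \cite{ASS2}. So do the observation that a cone attached in the middle becomes suspended, and the use of a retraction to transport structure maps. Maximality is the defining property of the invariants in \cite{ASS1}, and it is used to bound them from below in \cite[Prop.~7.1]{ASS2}; see also \cite[\S4]{AS}. Doeraene and El Haouari \cite{DE} prove a cobase change inequality for a related invariant, using decompositions. Our contribution is to apply maximality to a supremum over homotopy coequalizers. No result of \cite{ASS2} is used in the proof.

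\section{Preliminaries}

We follow the conventions of \cite{ASS2}. Spaces are based and of the based homotopy type of CW-complexes, maps and homotopies are based, and cylinders, cones and suspensions are reduced. Diagrams called commutative commute strictly. We write $X\wedge I_+$ for the cylinder on $X$ and $CK=K\wedge I$ for the cone on $K$, where $I=[0,1]$ is based at $1$. A \emph{collection} is a class $\A$ of spaces which contains a point and is closed under homotopy equivalence.

A map $u:X\to Y$ is \emph{dominated} by $v:X'\to Y'$ if there is a commutative diagram
\begin{equation}\label{dom}
\vcenter{\xymatrix{
X\ar[r]^i\ar[d]_u & X'\ar[r]^r\ar[d]^v & X\ar[d]^u\\
Y\ar[r]^j & Y'\ar[r]^s & Y}}
\end{equation}
with $ri=\id$ and $sj=\id$. The maps $u$ and $v$ are \emph{homotopy equivalent} if there is such a diagram, commuting only up to homotopy, in which $r$ and $s$ are homotopy inverses of $i$ and $j$.

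Consider the following conditions on a function $\ell$ from maps to $\{0,1,\dots,\infty\}$.
\begin{enumerate}
\item[(A1)] (Homotopy) Homotopic maps have the same value.
\item[(A2)] (Normalization) Homotopy equivalences have value $0$.
\item[(A3)] (Composition) $\ell(vu)\le\ell(v)+\ell(u)$.
\item[(A4)] (Mapping Cone) For $k:K\to X$ with $K\in\A$, the inclusion $X\to X\cup_kCK$ has value at most $1$.
\item[(A5)] (Equivalence) Homotopy equivalent maps have the same value.
\item[(A5$'$)] (Domination) $\ell(u)\le\ell(v)$ whenever $v$ dominates $u$.
\end{enumerate}

\begin{defn}[\cite{ASS1}]\label{def}
The \emph{$\A$-cone length} $L_\A$ is the largest function satisfying (A1)--(A4) and (A5). The \emph{$\A$-category} $\Lcat_\A$ is the largest function satisfying (A1)--(A4) and (A5$'$).
\end{defn}

{\bf From now on $\lambda$ stands for either $L_\A$ or $\Lcat_\A$.} By (A1)--(A3), composing a map on either side with a homotopy equivalence does not change its value. In particular (A5) follows from (A1)--(A3), since homotopy equivalent maps satisfy $v\simeq jur$. So we never have to verify (A5).

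Next we state the description by decompositions. A \emph{category decomposition} of $u:X\to Y$ of length $n$ consists of inclusions
\[
X=X_0\to X_1\to\cdots\to X_n,\qquad X_{l+1}=X_l\cup CK_l,\quad K_l\in\A,
\]
with composite $\iota$, and maps $p:X_n\to Y$ and $\sigma:Y\to X_n$ such that $p\iota\simeq u$, $\sigma u\simeq\iota$ and $p\sigma\simeq\id$. It is a \emph{cone decomposition} if also $\sigma p\simeq\id$. We can lengthen a decomposition by inserting trivial steps, in which $K_l=*$.

\begin{thrm}[{\cite[Thm.~3.7]{ASS1}}]\label{decomp}
$L_\A(u)\le n$ if and only if $u$ has a cone decomposition of length $n$, and $\Lcat_\A(u)\le n$ if and only if $u$ has a category decomposition of length $n$.
\end{thrm}

Finally, let $x=(x_0,x_1):A\rightrightarrows W$ be a pair of maps. Its \emph{homotopy coequalizer} $T(x)$ is obtained by attaching the cylinder $A\wedge I_+$ to $W$, with $[z,0]\sim x_0(z)$ and $[z,1]\sim x_1(z)$. Pairs are composed with maps componentwise. If $x':A'\rightrightarrows W'$ is another pair, then maps $a:A\to A'$ and $w:W\to W'$ with $wx=x'a$ induce a map
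\[
T(a,w):T(x)\to T(x'),
\]
and $T$ is a functor. The gluing lemma \cite[Ch.~II, (1.2)]{Ba} says that a map of pushouts along cofibrations is a homotopy equivalence if its three components are. Since $T(x)$ is a pushout along the cofibration $A\vee A\to A\wedge I_+$, it follows that $T(a,w)$ is a homotopy equivalence if $a$ and $w$ are.

\section{The Homotopy Pushout Mapping Theorem}

We start with the lemma on which the proof rests. A map $u:X\to Y$ can be placed after a pair $x:A\rightrightarrows X$ or before a pair $y:Y\rightrightarrows W$. This gives maps
\[
u_x=T(\id,u):T(x)\to T(ux)
\qquad\text{and}\qquad
u^y=T(u,\id):T(yu)\to T(y).
\]

\begin{lem}\label{key}
For all $u$, $x$ and $y$ as above,
\begin{enumerate}
\item[(1)] $\lambda(u_x)\le\lambda(u)$;
\item[(2)] $\lambda(u^y)\le\lambda(u)$, provided that $\A$ is closed under suspension.
\end{enumerate}
\end{lem}

\begin{proof}
Define
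\[
\ell_1(u)=\sup_x\lambda(u_x),\qquad \ell_2(u)=\sup_y\lambda(u^y),
\]
where $x$ runs over all pairs into the source of $u$, and $y$ over all pairs out of its target. By Definition \ref{def}, it is enough to show that $\ell_1$ and $\ell_2$ satisfy the axioms for $\lambda$.

\smallskip\noindent{\sc Normalization}\quad
If $u$ is a homotopy equivalence, then so are $u_x$ and $u^y$.

\smallskip\noindent{\sc Composition}\quad
We have $(vu)_x=v_{ux}\circ u_x$ and $(vu)^y=v^y\circ u^{yv}$. Now apply (A3) for $\lambda$.

\smallskip\noindent{\sc Homotopy}\quad
View a homotopy from $u$ to $v$ as a map $H:X\to Y^I$. Then $u$ and $v$ are each $H$ followed by an evaluation map, which is a homotopy equivalence. So $u_x$ and $v_x$ are each $H_x$ followed by a homotopy equivalence, and $\lambda(u_x)=\lambda(H_x)=\lambda(v_x)$. Dually, view the homotopy as a map $G:X\wedge I_+\to Y$. Then $u$ and $v$ are each a homotopy equivalence followed by $G$, and $\lambda(u^y)=\lambda(G^y)=\lambda(v^y)$.

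\smallskip\noindent{\sc Domination} (needed only for $\lambda=\Lcat_\A$)\quad
Applying $T(\id,-)$ and $T(-,\id)$ to diagram (\ref{dom}) gives commutative diagrams
\[
\xymatrix@C=1.1pc{
T(x)\ar[r]\ar[d]_{u_x} & T(ix)\ar[r]\ar[d]^{v_{ix}} & T(x)\ar[d]^{u_x}\\
T(ux)\ar[r] & T(vix)\ar[r] & T(ux)}
\qquad
\xymatrix@C=1.1pc{
T(yu)\ar[r]\ar[d]_{u^y} & T(ysv)\ar[r]\ar[d]^{v^{ys}} & T(yu)\ar[d]^{u^y}\\
T(y)\ar[r] & T(ys)\ar[r] & T(y)}
\]
whose rows compose to identities. Hence $\lambda(u_x)\le\lambda(v_{ix})\le\ell_1(v)$ and $\lambda(u^y)\le\lambda(v^{ys})\le\ell_2(v)$.

\smallskip\noindent{\sc Mapping Cone}\quad
Let $u$ be the inclusion $X\to Y=X\cup_kCK$, where $K\in\A$. Then $u_x$ is the inclusion $T(x)\to T(x)\cup_kCK$, so $\lambda(u_x)\le1$.

The space $T(y)$ is obtained from $T(yu)$ by attaching the cylinder on $CK$. This cylinder is $K\wedge E$, where $E=(I\times I)/(\{1\}\times I)$ is a square with one side collapsed to the base point. It is attached along $K\wedge\partial E$ by the map
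\[
[z,0,t]\mapsto[k(z),t],\qquad [z,t,0]\mapsto y_0[z,t],\qquad [z,t,1]\mapsto y_1[z,t].
\]
Now $E$ is a disk based on its boundary circle, so $(E,\partial E)\cong(CS^1,S^1)$ and
\[
(K\wedge E,\,K\wedge\partial E)\cong(C\Sigma K,\,\Sigma K).
\]
Thus, up to homeomorphism, $u^y$ is the inclusion $T(yu)\to T(yu)\cup C\Sigma K$. Since $\Sigma K\in\A$, we get $\lambda(u^y)\le1$.
\end{proof}

The maximum in the theorem comes from the following observation. In \cite[Prop.~7.2]{ASS2} its first part is deduced from the theorem, but it can be seen directly.

\begin{lem}\label{wedge}
For any maps $b$ and $c$,
\begin{enumerate}
\item[(1)] $\lambda(b\vee c)\le\max(\lambda(b),\lambda(c))$, provided that $\A$ is closed under wedges;
\item[(2)] $\lambda(b\vee c)\le\lambda(b)+\lambda(c)$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $\lambda(b)$ and $\lambda(c)$ are finite, and we use Theorem \ref{decomp}. Take decompositions of $b$ and $c$ of the same length $n$, with cones on $K_l$ and on $K_l'$ respectively. A wedge of mapping cones is the mapping cone of the wedge. So the termwise wedge of the two decompositions is a decomposition of $b\vee c$ of length $n$, as long as each $K_l\vee K_l'$ lies in $\A$. For (1), take $n=\max(\lambda(b),\lambda(c))$. For (2), take $n=\lambda(b)+\lambda(c)$ and place the trivial steps so that $K_l$ or $K_l'$ is a point for each $l$.
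\end{proof}

\begin{thrm}[{\cite[Thm.~3.2]{ASS2}}]\label{main}
Suppose that $\A$ is closed under wedges and suspension. Given a commutative diagram
\[
\xymatrix{
C\ar[d]_c && A\ar[ll]_g\ar[rr]^f\ar[d]^a && B\ar[d]^b\\
C' && A'\ar[ll]_{g'}\ar[rr]^{f'} && B',}
\]
let $d:D\to D'$ be the induced map between the homotopy pushouts of the rows. Then
\begin{enumerate}
\item[(1)] $L_\A(d)\le L_\A(a)+\max(L_\A(b),L_\A(c))$;
\item[(2)] $\Lcat_\A(d)\le \Lcat_\A(a)+\max(\Lcat_\A(b),\Lcat_\A(c))$.
\end{enumerate}
\end{thrm}

\begin{proof}
Regard $f,g$ as a pair $x:A\rightrightarrows B\vee C$ and $f',g'$ as a pair $x':A'\rightrightarrows B'\vee C'$. Put $w=b\vee c$, so that $wx=x'a$. By the definition of the homotopy pushout as a double mapping cylinder, $D=T(x)$, $D'=T(x')$ and $d=T(a,w)$. Hence $d$ is the composite
\[
T(x)\xrightarrow{\ w_x\ }T(wx)=T(x'a)\xrightarrow{\ a^{x'}\ }T(x').
\]
By (A3) and Lemma \ref{key},
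\begin{equation}\label{sharp}
\lambda(d)\le\lambda(a)+\lambda(w).
\end{equation}
By Lemma \ref{wedge}(1), $\lambda(w)\le\max(\lambda(b),\lambda(c))$.
\end{proof}

Each hypothesis on $\A$ was used only once, so we also recover the variants in \cite[Rem.~3.3 and Cor.~3.4]{ASS2}.

\begin{cor}
Consider the diagram of Theorem \ref{main} for an arbitrary collection $\A$. Assume either that $\A$ is closed under suspension or that $a=\id$. Then
\[
\lambda(d)\le\lambda(a)+\lambda(b\vee c)\le\lambda(a)+\lambda(b)+\lambda(c).
\]
If $a=\id$ and $\A$ is closed under wedges, then $\lambda(d)\le\max(\lambda(b),\lambda(c))$.
\end{cor}

\begin{proof}
Inequality (\ref{sharp}) uses only closure under suspension. If $a=\id$, then $d=w_x$, and Lemma \ref{key}(1) gives (\ref{sharp}) for every $\A$. Now apply Lemma \ref{wedge}.
\end{proof}

\section{An Application to Graphs of Spaces}

Inequality (\ref{sharp}) holds for every map $T(a,w)$ of homotopy coequalizers, so the argument is not confined to pushouts. Let $\Gamma$ be a finite directed graph, possibly with loops and multiple edges. A \emph{graph of spaces} over $\Gamma$ assigns a space $W_v$ to each vertex $v$, and to each edge $e$ a space $A_e$ with maps to the spaces at its initial and terminal vertices. Its based homotopy colimit is the homotopy coequalizer of the resulting pair $\bigvee_eA_e\rightrightarrows\bigvee_vW_v$.

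\begin{cor}
Suppose that $\A$ is closed under wedges and suspension. Let $a_e:A_e\to A_e'$ and $w_v:W_v\to W_v'$ be maps between two graphs of spaces over $\Gamma$ which commute with the structure maps. Then the induced map $d$ of homotopy colimits satisfies
\[
\lambda(d)\le\max_e\lambda(a_e)+\max_v\lambda(w_v).
\]
\end{cor}

\begin{proof}
We have $d=T(\bigvee_ea_e,\bigvee_vw_v)$. Apply (\ref{sharp}), and then use Lemma \ref{wedge}(1) repeatedly.
\end{proof}

Theorem \ref{main} is the case of one edge joining two distinct vertices.

\end{document}
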